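\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}\newcommand{\Caut}{C^*_{\mathcal A}}
\DeclareMathOperator{\Compact}{K}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGSp}{PGSp}

\title{Automorphic $C^*$-algebras and $K$-theory for split reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

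\begin{document}
\maketitle

\begin{abstract}
Yang embedded the automorphic $C^*$-algebra of a reductive group $G$ over a number field into a direct sum of algebras of Weyl-invariant compact-operator-valued functions, and proved that the embedding is onto for $\GL_n$ and its inner forms. We identify the image for every $G$. For split $G$ we prove that the embedding is onto if and only if $G$ is of type $A$ and has connected centre. For the other split groups, except possibly those with connected centre whose factors are all of type $A$ or $G_2$, we prove that the algebra is not Morita equivalent to any direct sum of twisted crossed products of commutative algebras by finite groups. We compute the algebra and its $K$-theory for $\SL_2$, and deduce that its Morita equivalence class determines the degree of the number field.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over a number field $F$ with adele ring $\A$. The \emph{automorphic $C^*$-algebra} $\Caut(G)$ is the image of $C^*(G(\A))$ in the bounded operators on $L^2(G(F)\backslash G(\A))$. This paper determines when the structure theory of reduced $C^*$-algebras of local reductive groups carries over to $\Caut(G)$, for split $G$.

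We first recall the local theory, which has two steps. The first identifies the reduced $C^*$-algebra with a direct sum of algebras of Weyl-invariant functions with values in the compact operators. This is due to Wassermann for real groups \cite{Was} (see \cite{CCH} for a full account), and to Plymen for $p$-adic groups \cite{Ply}. The second step shows that each summand is Morita equivalent to a possibly twisted crossed product of a commutative algebra by a finite group. This is due to Wassermann in the real case. In the $p$-adic case it is due to Clare and Crisp \cite{CC}, after partial results including those of Afgoustidis and Aubert \cite{AA}.

The global theory was begun by Yang \cite{Yan}. From the Langlands spectral decomposition he constructed an injective homomorphism
\[
\Phi:\Caut(G)\longrightarrow\bigoplus_{[M,\sigma]}C_0\big(i\fa_M^*,\Compact(H_\sigma)\big)^{W_\sigma},
\]
where $\sigma$ is a discrete automorphic representation of a Levi subgroup $M$. He proved that $\Phi$ is onto for $\GL_n$ and its inner forms. This leaves two questions. For which other groups is $\Phi$ onto? If it is not onto, does $\Caut(G)$ still admit a crossed-product description of the local kind?

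The group $\SL_2$ over $\Q$ shows what can happen. Consider the representations induced from the characters $|\cdot|^{it}$, for $t\geq0$. The Weyl group fixes only $t=0$, and the corresponding summand in the target of $\Phi$ is $C_0([0,\infty),\Compact(H))$, which has zero $K$-theory. However, the local factor at $p$ splits in two whenever $p^{it}=-1$. The image of $\Phi$ therefore consists of functions that are block diagonal at each of the points
\[
t=(2k+1)\pi/\log p\qquad(p\text{ prime},\ k\geq0).
\]
These points are dense, and each contributes a copy of $\Z$ to $K_0$. If we induce from $\eta|\cdot|^{it}$ instead, with $\eta$ a nontrivial quadratic character, then infinitely many local factors split at $t=0$. This produces a sequence in the spectrum with infinitely many limits, which cannot occur for a crossed product by a finite group.

In general we identify the image of $\Phi$ in terms of intertwining operators (Theorem \ref{thm:image}). For split $G$ we then prove that $\Phi$ is onto exactly when the centre is connected and the root system is a sum of systems of type $A$. We also prove that no crossed-product description exists if the centre is disconnected, or if the root system has a component of type $B$, $C$, $D$, $E$ or $F$ that is not of type $A$ (Theorem \ref{thm:main}). We compute the $K$-theory whenever $\Phi$ is onto, and for $\SL_2$ (Corollary \ref{cor:K-A} and Theorem \ref{thm:SL2}).

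The first question is thus answered for all split groups. The second remains open for split groups with connected centre that have a factor of type $G_2$ and all other factors of type $A$ or $G_2$. We do not classify the non-split groups.

The paper is organised as follows. Section \ref{sec:general} contains three general facts about algebras of compact-operator-valued functions. Section \ref{sec:automorphic} applies them to $\Caut(G)$. Section \ref{sec:K} computes $K$-theory. Section \ref{sec:examples} returns to the example above and examines the dependence on $F$.

We end this introduction with a word on the sources of the methods. Kaplansky's Stone--Weierstrass theorem is used here as in the local Plancherel theorems of \cite{CCH,CC}. Cutting the parameter space along its walls is the device of \cite{CC}, in its simplest form. The local reducibility results are classical, and the decomposition of the principal series of $\SL_2(\A)$ is familiar from the work of Labesse and Langlands \cite{LL}. The link between these results and $\Phi$ is that each local factor is periodic in the Eisenstein parameter, so that local reducibility recurs at points which the Weyl group does not fix. Images of group $C^*$-algebras on real symmetric spaces are studied in \cite{AHNS}.

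\section{Algebras of compact-operator-valued functions}\label{sec:general}

\subsection{Subalgebras and intertwiners}

Let $X=\bigsqcup_iX_i$ be a topological disjoint union of locally compact Hausdorff spaces. Let $H_i$ be Hilbert spaces, and write $H_x=H_i$ for $x\in X_i$. We consider a $C^*$-subalgebra
\[
A\subseteq D:=\bigoplus_iC_0(X_i,\Compact(H_i))
\]
that acts nondegenerately on each $H_x$ by evaluation at $x$. Since $A$ acts by compact operators, $H_x$ is a direct sum of irreducible representations, each with finite multiplicity.

\begin{definition}
A \emph{constituent at $x$} is an irreducible subrepresentation of the representation of $A$ on $H_x$.
\end{definition}

\begin{proposition}\label{prop:SW}
Every irreducible representation of $A$ is equivalent to a constituent at some point, and
\[
A=\{b\in D\mid Tb(x)=b(y)T\text{ for all }x,y\in X\text{ and }T\in\Hom_A(H_x,H_y)\}.
\]
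\end{proposition}

\begin{proof}
The irreducible representations of $D$ are the evaluations. Hence every irreducible representation of a subalgebra of $D$ is contained in an evaluation \cite[2.10.2]{Dix}, and every subalgebra is liminal. This proves the first assertion.

Let $A'\supseteq A$ be the right-hand side. The projection onto a constituent commutes with $A$, and hence with $A'$. Thus the constituents are irreducible representations of $A'$. Every irreducible representation of $A'$ is equivalent to one of them, since each $H_x$ is a direct sum of constituents. An $A$-equivalence between two constituents extends by zero to an element of $\Hom_A(H_x,H_y)$, and so it is an $A'$-equivalence.

Therefore the irreducible representations of $A'$ remain irreducible and pairwise inequivalent on $A$. By Kaplansky's theorem \cite[11.1.6]{Dix} these two properties imply $A=A'$.
\end{proof}

\subsection{An obstruction to Morita equivalence}

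\begin{definition}
We say that $A$ \emph{has a crossed-product model} if it is Morita equivalent to a direct sum of twisted crossed products $C_0(Z)\rtimes_\gamma W$, with $Z$ locally compact Hausdorff and $W$ finite. The space, the group and the cocycle may all depend on the summand.
\end{definition}

\begin{lemma}\label{lem:limits}
Let $x_k\to x$ in $X_i$, and let $H^0\subseteq H_i$ be a subspace. Suppose that for each $k$ the subspace $H^0$ is contained in a single constituent $\pi_k$ at $x_k$.
\begin{enumerate}[\rm(1)]
\item In the spectrum $\widehat A$, the sequence $\pi_k$ converges to every constituent at $x$ that contains a nonzero vector of $H^0$.
\item If there are infinitely many mutually orthogonal such constituents, then $A$ has no crossed-product model.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a constituent at $x$ containing a nonzero $\zeta\in H^0$, and let $J$ be an ideal with $\pi(J)\neq0$. The restriction of $\pi$ to $J$ is irreducible, so $\langle\zeta,a(x)\zeta\rangle\neq0$ for some $a\in J$. Then $\langle\zeta,a(x_k)\zeta\rangle\neq0$ for large $k$. Since $\zeta$ lies in $\pi_k$, we have $\pi_k(J)\neq0$ for large $k$. This proves (1).

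In (2), finiteness of multiplicities shows that $\pi_k$ has infinitely many distinct limits. On the other hand, $C_0(Z/W)$ acts on $C_0(Z)\rtimes_\gamma W$ by central multipliers. This gives a continuous map from the spectrum to the Hausdorff space $Z/W$. Its fibres are spectra of finite-dimensional algebras, so they are finite, and a sequence has only finitely many limits. The same holds for direct sums. Since Morita equivalent algebras have homeomorphic spectra, (2) follows.
\end{proof}

\subsection{Cutting along walls}

Let a finite group $W$ act linearly on a finite-dimensional real vector space $V$. Let $U_{w,\lambda}$, for $w\in W$ and $\lambda\in V$, be unitary operators on $H$, strongly continuous in $\lambda$, with $U_{ww',\lambda}=U_{w,w'\lambda}U_{w',\lambda}$. Put
\[
C_0(V,\Compact(H))^W=\{b\mid b(w\lambda)=U_{w,\lambda}\,b(\lambda)\,U_{w,\lambda}^*\text{ for all }w,\lambda\}.
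\]

\begin{lemma}\label{lem:chamber}
Suppose that $W$ is a reflection group with closed chamber $V^+$. Restriction identifies $C_0(V,\Compact(H))^W$ with the algebra of those $b\in C_0(V^+,\Compact(H))$ for which $b(\lambda)$ commutes with $U_{w,\lambda}$ whenever $w\lambda=\lambda$.
\end{lemma}

\begin{proof}
The chamber meets every orbit exactly once. So such a function $b$ extends uniquely to an invariant function on $V$. The extension is norm-continuous on each of the finitely many closed sets $wV^+$, because $b$ takes compact values and the unitaries are strongly continuous.
\end{proof}

\section{Automorphic $C^*$-algebras}\label{sec:automorphic}

\subsection{Background on the spectral decomposition}

We follow \cite[\S7]{Art} and \cite{Yan}. For a Levi subgroup $M$ of $G$ let $X^*(M)$ be the group of $F$-rational characters, and put $\fa_M^*=X^*(M)\otimes\R$. Each $\lambda\in i\fa_M^*$ defines a unitary character $e^\lambda$ of $M(\A)$, with $e^{\xi\otimes z}(m)=|\xi(m)|^z$. The finite group $W_M=N_G(M)(F)/M(F)$ acts faithfully on $\fa_M^*$.

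A \emph{datum} is a pair $(M,\sigma)$, where $\sigma$ is an irreducible representation occurring in the discrete spectrum of $M(F)\backslash M(\A)^1$. We extend $\sigma$ to $M(\A)$ trivially on the usual central complement of $M(\A)^1$, and let $W_\sigma\subseteq W_M$ be its stabiliser. We fix one datum in each conjugacy class $[M,\sigma]$.

Let $I(\sigma,\lambda)$ be the representation unitarily induced from the $\sigma$-isotypic part of the discrete spectrum, twisted by $e^\lambda$. In the compact picture it acts on a Hilbert space $H_\sigma$ that does not depend on $\lambda$, and the action of the maximal compact subgroup does not depend on $\lambda$ either. For $w\in W_\sigma$, Langlands's scattering operator $U_{w,\lambda}$ is a unitary intertwiner from $I(\sigma,\lambda)$ to $I(\sigma,w\lambda)$. These operators satisfy the conditions stated before Lemma \ref{lem:chamber}. Put
\[
B_\sigma=C_0\big(i\fa_M^*,\Compact(H_\sigma)\big)^{W_\sigma}.
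\]

\begin{theorem}[Yang \cite{Yan}]\label{thm:Yang}
The representations $I(\sigma,\lambda)$ define an injective $*$-homomorphism $\Phi:\Caut(G)\to\bigoplus_{[M,\sigma]}B_\sigma$, into the $C_0$-direct sum.
\end{theorem}

\subsection{The image of $\Phi$}

\begin{theorem}\label{thm:image}
For every connected reductive $G$, the image of $\Phi$ consists of those $b=(b_\sigma)\in\bigoplus B_\sigma$ that satisfy
\[
T\,b_\sigma(\lambda)=b_{\sigma'}(\lambda')\,T
\]
for all $\sigma,\sigma',\lambda,\lambda'$ and all bounded $G(\A)$-intertwiners $T$ from $I(\sigma,\lambda)$ to $I(\sigma',\lambda')$.
\end{theorem}

\begin{proof}
The integrated form of a unitary representation is nondegenerate and has the same intertwiners as the representation itself. So Proposition \ref{prop:SW} applies to the image of $\Phi$, with $X=\bigsqcup_{[M,\sigma]}i\fa_M^*$.
\end{proof}

The next lemma turns reducibility at one place into a global obstruction. We write $\Ind$ for normalised parabolic induction.

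\begin{lemma}\label{lem:periodic}
Suppose that $\Ind(\sigma_v\otimes e^{\lambda_0})$ is reducible for some datum $(M,\sigma)$, some $\lambda_0\in i\fa_M^*$ and some finite place $v$. Then $\Phi$ is not onto.
\end{lemma}

\begin{proof}
Let $q_v$ be the order of the residue field. The character $e^\lambda$ is trivial on $M(F_v)$ for $\lambda$ in the lattice $(2\pi i/\log q_v)X^*(M)$. A coset of a full lattice is not contained in finitely many proper subspaces. So we can choose $\lambda$, congruent to $\lambda_0$ modulo this lattice, that is fixed by no nontrivial element of $W_M$.

The representation $I(\sigma,\lambda)$ is reducible, because its factor at $v$ is. But evaluation at $\lambda$ maps $B_\sigma$ onto $\Compact(H_\sigma)$, as one sees by summing the $W_\sigma$-translates of a function supported near $\lambda$. Hence $B_\sigma$ acts irreducibly on $H_\sigma$ at $\lambda$, while the image of $\Phi$ does not.
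\end{proof}

\subsection{Groups of type $A$}

From now on $G$ is split, with split maximal torus $T$, root system $R$ and Weyl group $W$. We say that $G$ is \emph{of type $A$} if every irreducible component of $R$ is of type $A$. Low-rank coincidences such as $D_3=A_3$ are counted as type $A$.

We use three facts about $\GL_n(\A)$, which also underlie Yang's result for that group.
\begin{enumerate}[\rm(i)]
\item The discrete spectrum is multiplicity-free \cite{Sha,MW}.
\item A representation unitarily induced from discrete automorphic representations is irreducible \cite{Ber,Vog}.
\item Two such induced representations are equivalent only if the inducing representations agree up to order \cite{MW,JS}.
\end{enumerate}

\begin{proposition}\label{prop:A}
If $G$ is of type $A$ and has connected centre, then $\Phi$ is an isomorphism. Each $W_\sigma$ is a reflection group, and $B_\sigma\cong C_0(V_\sigma^+,\Compact(H_\sigma))$, where $V_\sigma^+$ is a closed chamber for $W_\sigma$ in $i\fa_M^*$.
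\end{proposition}

\begin{proof}
Let $Z$ be the centre of $G$, and let $\prod_j\SL_{n_j}$ be the simply connected cover of the derived group. Since $Z$ is a split torus, each fundamental coweight lifts to a cocharacter of $T$. Lifting the first fundamental coweight of the $j$th factor extends $\SL_{n_j}\to G$ to $\GL_{n_j}=\SL_{n_j}\rtimes\mathbb G_m$. We obtain a surjection
\[
\widetilde G=Z\times\prod_j\GL_{n_j}\longrightarrow G.
\]
Its kernel is central, and projects isomorphically onto the centre of $\prod_j\GL_{n_j}$. So the kernel is a split torus. By Hilbert's Theorem 90 the map is onto on $F$-points and on $\A$-points, and the same holds for corresponding Levi subgroups.

Pulling back to $\widetilde G$ and applying (i)--(iii), we see that every $I(\sigma,\lambda)$ is irreducible. We also see that $I(\sigma,\lambda)\cong I(\sigma',\lambda')$ only when the two data coincide and $\lambda'\in W_\sigma\lambda$. Every intertwiner is therefore a multiple of a scattering operator, and Theorem \ref{thm:image} shows that $\Phi$ is onto.

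The group $W_\sigma$ permutes the isomorphic tensor factors of the pull-back of $\sigma$. It is generated by transpositions, which act as reflections. If $w\lambda=\lambda$ then $U_{w,\lambda}$ is a scalar by Schur's lemma, so the last assertion follows from Lemma \ref{lem:chamber}.
\end{proof}

\subsection{Reducible local factors}

Let $k$ be a $p$-adic field and $M$ a Levi subgroup of a split reductive group $L$ over $k$. We use the following results.
\begin{enumerate}[\rm(R1)]
\item For a discrete-series representation $\tau$ of $M(k)$, the commuting algebra of $\Ind\tau$ has dimension $[W_\tau:W'_\tau]$. Here $W_\tau$ is the stabiliser of $\tau$ in $N_L(M)/M$, and $W'_\tau$ is a subgroup generated by reflections of $\fa_M^*$ \cite{Sil}. If $M$ is a maximal torus, then $W'_\tau$ is generated by the $s_\alpha$ with $\tau\circ\alpha^\vee=1$ \cite{Key}.
\item The representations induced from the Steinberg representation and from the trivial representation of $M(k)$ have the same length. Indeed, Aubert's involution commutes with induction, preserves irreducibility, and exchanges these two representations of $M(k)$ \cite{Aub}.
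\item The representation of $\PGSp_4(k)$ induced from the trivial character of the Klingen Levi subgroup is reducible \cite[Lemma 3.8]{ST}.
\item For an irreducible smooth representation $\tau$ of $M(k)$, the representation $\Ind(\tau\otimes\psi)$ is irreducible for all unramified characters $\psi$ in a nonempty Zariski-open set \cite[Th\'eor\`eme 3.2]{Sau}.
\end{enumerate}
By induction in stages, reducibility in a Levi subgroup of $G$ implies reducibility in $G$.

\begin{proposition}\label{prop:infinite}
Suppose that the centre of $G$ is disconnected, or that $R$ has a component of type other than $A$ and $G_2$. Then there is a datum $(M,\sigma)$ such that $\sigma$ is a character, $\sigma$ is trivial at the archimedean places, and $\Ind\sigma_v$ is reducible for infinitely many finite places $v$.
\end{proposition}

\begin{proof}
\emph{Case 1: the centre is disconnected.} Then $X^*(T)/\Z R$ has torsion, so there is $\mu\in X^*(T)\cap\Q R$ with $\mu\notin\Z R$. Translation by $\mu$ preserves the arrangement of hyperplanes $\langle x,\alpha^\vee\rangle\in\Z$ in $\R R$. The group $\Z R\rtimes W$ is transitive on the alcoves. So some map $x\mapsto wx+\nu$, with $w\in W$ and $\nu\in\mu+\Z R$, preserves an alcove and fixes its barycentre $x_0$. Since $\nu\neq0$ we have $w\neq1$. Write $x_0=\xi/N$ with $\xi\in X^*(T)$ and $N\geq1$.

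Choose a prime $\ell\equiv1\bmod 2N$ that is unramified in $F$, and a Dirichlet character of order $N$ modulo $\ell$. This character is even. Composing it with the norm gives an idele class character $\eta$ of $F$, of order $N$ and trivial at the archimedean places. Put $M=T$ and $\sigma=\eta\circ\xi$.

By Chebotarev's theorem there are infinitely many $v$ at which $\eta_v$ is unramified and takes the value $e^{2\pi i/N}$ on a uniformiser $\varpi$. At such a place
\[
\sigma_v(y(\varpi))=e^{2\pi i\langle x_0,y\rangle}\qquad(y\in X_*(T)).
\]
The element $w$ fixes $\sigma_v$, because $wx_0-x_0\in X^*(T)$. No $\sigma_v\circ\alpha^\vee$ is trivial, because $x_0$ is interior to an alcove. By (R1), $\Ind\sigma_v$ is reducible.

\emph{Case 2: $R$ has a component of type $B_n$ or $C_n$ with $n\geq2$, or $F_4$.} Then $G$ has a Levi subgroup $L$ with adjoint group $\PGSp_4$. Let $M\subset L$ be the preimage of the Klingen Levi subgroup, and let $\sigma$ be trivial. At each finite place the representation induced from $M$ to $L$ is the pull-back of the one in (R3). So it is reducible.

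\emph{Case 3: $R$ has a component of type $D_n$ with $n\geq4$, or $E_n$.} Then $G$ has Levi subgroups $M\subset L$ of types $A_2\subset D_4$. Let $\sigma$ be trivial. The system $D_4$ has $16$ subsystems of type $A_2$, all conjugate under its Weyl group of order $192$. Hence $N_L(M)/M$ has order $192/(16\cdot6)=2$. Its nontrivial element is represented by $-1\in W(D_4)$. It acts by $-1$ on a two-dimensional subspace of $\fa_M^*$, so it is not a reflection, and it fixes the Steinberg representation. By (R1) the representation of $L(F_v)$ induced from the Steinberg representation is reducible at every finite $v$. By (R2) so is the one induced from $\sigma_v$.
\end{proof}

\begin{lemma}\label{lem:G2}
If $R$ has a component of type $G_2$, then $\Phi$ is not onto.
\end{lemma}

\begin{proof}
Let $Q$ be the coroot lattice of that component. It is also the coweight lattice, so there is a natural projection $\mathrm{pr}:X_*(T)\to Q$. Every coroot of $G_2$ has nonzero image in $Q/2Q\cong(\Z/2)^2$.

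Fix a finite place $v$. Since $F_v^\times$ has at least four square classes, there is an embedding $f$ of $Q/2Q$ in the character group of $F_v^\times$. Define a character $\chi$ of $T(F_v)$ by $\chi(y(a))=f(\mathrm{pr}\,y)(a)$. It is fixed by $-1\in W(G_2)$, and it is nontrivial on every coroot of $G_2$. By (R1), applied in the Levi subgroup of type $G_2$, the representation $\Ind\chi$ is reducible.

The group $F_v^\times$ embeds as a closed subgroup of the idele class group. So $\chi$ extends to a unitary automorphic character $\sigma\otimes e^{\lambda_0}$ of $T(\A)$, and Lemma \ref{lem:periodic} applies.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $G$ be a split connected reductive group over a number field.
\begin{enumerate}[\rm(1)]
\item The map $\Phi$ is an isomorphism if and only if $G$ is of type $A$ and has connected centre. In this case $\Caut(G)$ is Morita equivalent to a commutative $C^*$-algebra.
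\item If the centre of $G$ is disconnected, or if $R$ has a component of type other than $A$ and $G_2$, then $\Caut(G)$ has no crossed-product model.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:A} in one direction. In the other it follows from Proposition \ref{prop:infinite} with Lemma \ref{lem:periodic}, and from Lemma \ref{lem:G2}.

For (2), take the datum of Proposition \ref{prop:infinite}. Write $H_\sigma=H_\infty\otimes H_f$, separating the archimedean and finite places. Since $\sigma$ is trivial at infinity, the vectors in $H_\infty$ fixed by the maximal compact subgroup form a line, spanned by $\xi_\infty$ say. For each $\lambda$ this vector generates an irreducible subrepresentation $\pi_\infty(\lambda)$ of the unitary representation $H_\infty$. Put $H^0=\xi_\infty\otimes H_f$.

By (R4), the set of $\lambda\in i\fa_M^*$ at which a given finite local factor is reducible has measure zero. There are countably many places, so we can choose $\lambda_k\to0$ at which all the finite local factors are irreducible. At $\lambda_k$ the subspace $H^0$ lies in the single constituent $\pi_\infty(\lambda_k)\otimes H_f$.

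At $\lambda=0$ infinitely many local factors are reducible. So for every $r$ the representation $\pi_\infty(0)\otimes H_f$ is an orthogonal sum of $2^r$ nonzero subrepresentations. It is therefore a sum of infinitely many constituents $\pi_\infty(0)\otimes\pi_f$. Each of these contains nonzero vectors of $H^0$, and Lemma \ref{lem:limits} applies.
\end{proof}

\section{$K$-theory of $\Caut(G)$}\label{sec:K}

\subsection{Type $A$ with connected centre}

\begin{corollary}\label{cor:K-A}
Let $G$ be split of type $A$ with connected centre. Then $K_*(\Caut(G))$ is free abelian, with one generator in degree $\dim\fa_M^*$ modulo $2$ for each class $[M,\sigma]$ with $W_\sigma=1$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:A}. If $W_\sigma=1$ then the chamber is a vector space, and Bott periodicity applies. Otherwise the chamber has a closed half-line as a direct factor, and its $K$-theory is zero.
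\end{proof}

\subsection{Block conditions on a dense set}

For a set $E$, let $\Z[E]_0$ be the group of finitely supported functions $E\to\Z$ with sum zero.

\begin{proposition}\label{prop:K}
Let $Y$ be $\R$ or $[0,\infty)$, and let $H\neq0$ be a Hilbert space. For each $y\in Y$ let $H=\bigoplus_{\epsilon\in E_y}H_{y,\epsilon}$ be an orthogonal decomposition into nonzero subspaces. Put
\[
A=\{b\in C_0(Y,\Compact(H))\mid b(y)\text{ preserves every }H_{y,\epsilon},\text{ for every }y\}.
\]
Suppose that there are finite-rank projections $e_1\leq e_2\leq\cdots$, converging strongly to $1$ and preserving every $H_{y,\epsilon}$, such that each set
\[
Y_j=\{y\mid e_jH_{y,\epsilon}\neq0\text{ for at least two }\epsilon\}
\]
is closed and discrete. Then the homomorphisms $A\to\Compact(H_{y,\epsilon})$ and the inclusion $A\to C_0(Y,\Compact(H))$ induce isomorphisms
\[
K_0(A)\cong\bigoplus_{y\in Y}\Z[E_y]_0,\qquad K_1(A)\cong K_1(C_0(Y)).
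\]
\end{proposition}

\begin{proof}
We may assume that $e_1\neq0$. The algebras $A_j=e_jAe_j$ increase, and their union is dense in $A$. Let $E_{y,j}=\{\epsilon\mid e_jH_{y,\epsilon}\neq0\}$. The block condition on $A_j$ is vacuous outside $Y_j$. So $A_j$ is the pull-back of the diagram
\[
C_0(Y,\End e_jH)\longrightarrow\bigoplus_{y\in Y_j}\End e_jH\longleftarrow\bigoplus_{y\in Y_j}\bigoplus_{\epsilon\in E_{y,j}}\End e_jH_{y,\epsilon},
\]
in which the left-hand map is onto. Since $K_0(C_0(Y))=0$, the Mayer--Vietoris sequence \cite[\S21]{Bla} reads
\[
0\to K_0(A_j)\to\bigoplus_{y\in Y_j}\Z^{E_{y,j}}\xrightarrow{\ \Sigma\ }\bigoplus_{y\in Y_j}\Z\to K_1(A_j)\to K_1(C_0(Y))\to0.
\]
The map $\Sigma$ adds the coordinates over each $y$, so it is onto. Hence $K_0(A_j)=\bigoplus_{y\in Y_j}\Z[E_{y,j}]_0$ and $K_1(A_j)=K_1(C_0(Y))$.

At a point $y\notin Y_j$, every class in $K_0(A_j)$ has rank zero on the single block that $e_j$ meets, again because $K_0(C_0(Y))=0$. The identifications are therefore compatible with the inclusions $A_j\subseteq A_{j+1}$. Since $\bigcup_jE_{y,j}=E_y$, continuity of $K$-theory completes the proof.
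\end{proof}

\subsection{The group $\SL_2$}

Let $G=\SL_2$. The data with $M=G$ form the set $\Pi$ of discrete automorphic representations, which consists of the trivial representation and the cuspidal ones. The remaining data are the characters $\sigma$ of the norm-one idele class group, up to inversion. Write $I(\chi)$ for the representation induced from the idele class character $\chi=\sigma|\cdot|^{it}$, and put
\[
S(\chi)=\{v\mid\chi_v\text{ has order exactly }2\}.
\]

We recall the local facts \cite{GGP,LL}. The representation $\Ind\chi_v$ is irreducible unless $v\in S(\chi)$, in which case it is the sum of two inequivalent irreducible representations. All these irreducible representations are infinite-dimensional. Two representations $\Ind\chi_v$ and $\Ind\chi'_v$ share a summand only if $\chi'_v=\chi_v^{\pm1}$.

It follows that $I(\chi)$ is multiplicity-free. A constituent is obtained by choosing one summand at each $v\in S(\chi)$, with the spherical summand chosen at all but finitely many places. Let $E(\chi)$ be the set of constituents. It has $2^{|S(\chi)|}$ elements when $S(\chi)$ is finite, and is infinite otherwise.

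\begin{lemma}\label{lem:disjoint}
No element of $\Pi$ is a constituent of any $I(\chi)$. If $I(\chi)$ and $I(\chi')$ share a constituent, then $\chi'=\chi^{\pm1}$.
\end{lemma}

\begin{proof}
We use partial $L$-functions, omitting a large finite set of places, and the nonvanishing of unitary Hecke $L$-functions at $s=1$.

The trivial representation is excluded by its dimension. A cuspidal representation occurs in the restriction of a unitary cuspidal representation $\tilde\pi$ of $\GL_2(\A)$ \cite{LL}. If it were a constituent of $I(\chi)$, comparing Satake parameters would give
\[
L(s,\tilde\pi\times\tilde\pi^\vee)=\zeta(s)^2L(s,\chi)L(s,\chi^{-1}).
\]
The left-hand side has a simple pole at $s=1$ \cite{JS}, while the right-hand side has a pole of order at least two.

If $I(\chi)$ and $I(\chi')$ share a constituent, then $\{\chi'_v,\chi_v'^{-1}\}=\{\chi_v,\chi_v^{-1}\}$ for all $v$. Hence
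\[
L(s,\chi'\chi^{-1})L(s,\chi'^{-1}\chi^{-1})=\zeta(s)L(s,\chi^{-2}).
\]
The right-hand side has a pole at $s=1$, so one of the two characters on the left is trivial.
\end{proof}

Put $Y_\sigma=\R$ if $\sigma^2\neq1$, and $Y_\sigma=[0,\infty)$ if $\sigma^2=1$. Then $\bigsqcup_{[\sigma]}Y_\sigma$ is the space of unitary idele class characters modulo inversion. Define
\[
A_\sigma=\{b\in C_0(Y_\sigma,\Compact(H_\sigma))\mid b(t)\text{ preserves each constituent of }I(\sigma|\cdot|^{it})\text{ for all }t\}.
\]

\begin{theorem}\label{thm:SL2}
For every number field $F$,
\[
\Caut(\SL_2)\cong\bigoplus_{\pi\in\Pi}\Compact(\pi)\ \oplus\ \bigoplus_{[\sigma]}A_\sigma.
\]
The $K$-theory is given by
\[
K_0\cong\bigoplus_{\pi\in\Pi}\Z\ \oplus\bigoplus_{\{\chi,\chi^{-1}\}}\Z[E(\chi)]_0,
\qquad
K_1\cong\bigoplus_{\{\sigma,\sigma^{-1}\},\ \sigma^2\neq1}\Z,
\]
where $\chi$ runs over the unitary idele class characters.
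\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:image}. By Lemma \ref{lem:disjoint} there are no intertwiners between different data, so the image of $\Phi$ is a direct sum over the data. A datum $\pi\in\Pi$ contributes the compact operators $\Compact(\pi)$ on the space of $\pi$.

For a character $\sigma$, the same lemma shows that every intertwiner is a self-intertwiner, possibly followed by a scattering operator. Since $I(\chi)$ is multiplicity-free, commuting with its self-intertwiners means preserving its constituents. If $\sigma^2\neq1$ this gives $A_\sigma$. If $\sigma^2=1$ we restrict to the half-line using Lemma \ref{lem:chamber}. The condition at $t=0$ in that lemma is already part of the definition of $A_\sigma$, because the scattering operator at $0$ is a self-intertwiner.

We now check the hypothesis of Proposition \ref{prop:K}. Enumerate the irreducible representations of the standard maximal compact subgroup $\prod_vK_v$ of $\SL_2(\A)$. Let $e_j$ be the projection of $H_\sigma$ onto the first $j$ isotypic components. It has finite rank, and it preserves every constituent for every $t$.

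There is a finite set $\Sigma_j$ of places, including the archimedean ones, such that $K_v$ fixes $e_jH_\sigma$ pointwise for $v\notin\Sigma_j$. The $K_v$-fixed vectors in $\Ind\chi_v$ span at most a line, which lies in one summand. So $e_jH_\sigma$ lies in a single constituent unless $S(\sigma|\cdot|^{it})$ meets $\Sigma_j$. For a fixed place $v$, the equation $\sigma_v^2|\cdot|_v^{2it}=1$ defines an arithmetic progression, a point, or the empty set. Thus the sets $Y_j$ are closed and discrete.

Proposition \ref{prop:K} now gives the result, since $K_1(C_0(\R))=\Z$ and $K_1(C_0([0,\infty)))=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The trivial character}\label{sec:trivial}

Take $G=\SL_2$ and $\sigma=1$. Then
\[
S(|\cdot|^{it})=\{v\text{ finite}\mid q_v^{it}=-1\}.
\]
The ratio of the logarithms of two distinct primes is irrational, so all the places in this set lie over one rational prime. In particular $|S(|\cdot|^{it})|\leq[F:\Q]$. Equality holds at $t=\pi/\log p$ when $p$ splits completely in $F$.

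For $F=\Q$, Theorem \ref{thm:SL2} shows that $K_1(A_1)=0$, and that $K_0(A_1)$ is free abelian on the points $(2k+1)\pi/\log p$ with $k\geq0$. Since $I(1)$ is irreducible, Lemma \ref{lem:chamber} gives $B_1\cong C_0([0,\infty),\Compact(H_1))$. Hence $\Phi$ annihilates all of $K_0(A_1)$.

\subsection{Dependence on the number field}

For $\GL_n$, Proposition \ref{prop:A} shows that $\Caut(\GL_n)$ is Morita equivalent to the algebra of functions on a disjoint union of chambers. The homeomorphism types that occur depend only on $n$, and each occurs countably infinitely often, as one sees by twisting with characters. So the Morita equivalence class does not depend on $F$. The situation for $\SL_2$ is different.

\begin{corollary}
If the automorphic $C^*$-algebras of $\SL_2$ over number fields $F$ and $F'$ are Morita equivalent, then $[F:\Q]=[F':\Q]$.
\end{corollary}

\begin{proof}
Let $A=\Caut(\SL_2)$ and $Z=\Pi\sqcup\bigsqcup_{[\sigma]}Y_\sigma$. By Theorem \ref{thm:SL2}, $C_0(Z)$ acts on $A$ by central multipliers. This gives a continuous surjection $\rho:\widehat A\to Z$ whose fibre over $\chi$ is $E(\chi)$. We claim that $\rho$ is the universal Hausdorff quotient of $\widehat A$.

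In each $Y_\sigma$ only countably many $I(\chi)$ are reducible. By Lemma \ref{lem:limits}(1), with $H^0=H_\sigma$, all the elements of $E(\chi)$ are therefore limits of one sequence. So every continuous map to a Hausdorff space is constant on the fibres of $\rho$. Moreover, if $z_k\to z$ in $Z$, then an element of $A$ that vanishes at every $z_k$ vanishes at $z$. Thus $\rho^{-1}(z)$ lies in the closure of $\bigcup_k\rho^{-1}(z_k)$, and $\rho$ is a quotient map. This proves the claim.

It follows that $Z$, together with the cardinalities of the fibres of $\rho$, is a Morita invariant. The components of $Z$ that are half-lines correspond to the characters with $\sigma^2=1$. If such a $\sigma$ is nontrivial, then $S(\sigma)$ is infinite by Chebotarev's theorem, and the fibre over the endpoint is infinite. So $Y_1$ is the only half-line whose endpoint has a one-point fibre. By Section \ref{sec:trivial}, the largest fibre over $Y_1$ has $2^{[F:\Q]}$ elements.
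\end{proof}

\end{document}
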